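# Generic uniqueness and multiplicity one for the Plateau problem via the least area function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a closed oriented submanifold of a Riemannian manifold, bounding in integral homology. Caldini, Marchese, Merlo and Steinbrüchel proved that the Baire-typical $C^{\ell,\alpha}$-perturbation of $\Gamma$ bounds exactly one area-minimizing integral current, and that this current has multiplicity one. We give a short proof in every dimension and codimension, applying the category argument only to the least area, a continuous real function of the boundary. Two distinct minimizers force a corner of this function, and higher multiplicity forces equality in a triangle inequality. Both happen only on sets of first category. The proof also covers $C^\infty$-perturbations.

**Contents.** 1. Introduction. 2. Notation and preliminaries. 3. The typical boundary determines the conormal. 4. Proof of the main results.

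## 1 Introduction

Fix $m,n\ge1$ and exponents $h,\ell\in\mathbb N$, $\alpha,\beta\in[0,1]$ with $3<\ell+\alpha<h+\beta$. Let the closed set $\mathcal M\subset\mathbb R^d$ be an $(m+n)$-dimensional submanifold of class $C^{h,\beta}$ without boundary. Write $\mathscr I_m(\mathcal M)$ for the integral $m$-currents of finite mass supported in $\mathcal M$. The *least area* of an $(m-1)$-current $c$ and its set of minimizers are
$$\mathbb A(c):=\inf\{\mathbb M(T):T\in\mathscr I_m(\mathcal M),\ \partial T=c\},$$
$$\mathbf{AMC}(c):=\{T\in\mathscr I_m(\mathcal M):\partial T=c,\ \mathbb M(T)=\mathbb A(c)\}.$$
We say that $c$ *bounds* if $\mathbb A(c)<\infty$.

Let $\Gamma\subset\mathcal M$ be a compact oriented $(m-1)$-dimensional submanifold of class $C^{\ell,\alpha}$ without boundary, such that $[\![\Gamma]\!]$ bounds. Call its connected components $\Gamma_1,\dots,\Gamma_N$. We perturb $\Gamma$ exactly as in [6]. Choose $C^{h,\beta}$ charts $\Phi_i:U_i\subset\mathbb R^{m-1}\times\mathbb R^{n+1}\to\mathcal M$ with disjoint images such that
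$$\Gamma\cap\Phi_i(U_i)=\Phi_i(gr(f_i))\subset\Gamma_i .$$
Here $gr(f_i)$ is the graph of a map $f_i\in C^{\ell,\alpha}(\Omega_i,\mathbb R^{n+1})$ on a bounded connected open set $\Omega_i\subset\mathbb R^{m-1}$. Fix nonempty open sets $\Omega_i'\Subset\Omega_i$; for $m=1$ both sets are a single point. Put
$$\mathbf X_\eta:=\prod_{i=1}^N\big\{u_i\in C^{\ell,\alpha}(\Omega_i,\mathbb R^{n+1}):\ u_i=f_i\text{ on }\Omega_i\setminus\Omega_i',\ \ \|u_i-f_i\|_{C^{\ell,\alpha}}\le\eta\big\},$$
where $\eta>0$ is so small that $gr(u_i)\subset U_i$ always holds.

For $u\in\mathbf X_\eta$, let $\Gamma_i(u)$ be the oriented submanifold obtained from $\Gamma_i$ by replacing $\Phi_i(gr(f_i))$ with $\Phi_i(gr(u_i))$. Set
$$\Gamma(u):=\bigcup_i\Gamma_i(u),\qquad b(u):=[\![\Gamma(u)]\!],\qquad \mathcal B_\eta:=\{b(u):u\in\mathbf X_\eta\}.$$
The distance $\sum_i\|u_i-v_i\|_{C^{\ell,\alpha}}$ between $b(u)$ and $b(v)$ makes $\mathcal B_\eta$ a complete metric space. A property holds for the *typical* element if it fails only on a set of first category.

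The following results are due to Caldini, Marchese, Merlo and Steinbrüchel, and are numbered as in [6].

**Theorem 1.1.** *For the typical $b\in\mathcal B_\eta$, the multiplicity of every $T\in\mathbf{AMC}(b)$ equals one $\|T\|$-almost everywhere.*

**Corollary 1.2.** *Let $n=1$. For the typical $b\in\mathcal B_\eta$, the density of every $T\in\mathbf{AMC}(b)$ equals $1/2$ on all of $\operatorname{supp}(b)$.*

**Theorem 1.3.** *For the typical $b\in\mathcal B_\eta$, the set $\mathbf{AMC}(b)$ has exactly one element.*

The purpose of this note is to prove them more simply. In [6] the manifold $\mathcal M$ is also assumed to be a Lipschitz neighbourhood retract, and $\eta$ is further restricted. We need neither assumption. We do not use the gap between $\ell+\alpha$ and $h+\beta$ either, see Remark 4.2. The separate result [6, Theorem 1.4], on boundaries with the flat topology, is not discussed here.

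### 1.1 Content of the paper

Section 2 collects the background. The deep inputs are interior regularity, density of regular boundary points, and unique continuation. All three are also used in [6]. They hold for every boundary and contain no genericity statement.

In Section 3 we observe that a continuous function typically has no concave corner in a given direction. Applied to the least area, this shows that all minimizers of a typical boundary have the same conormal on an open piece of each boundary component.

In Section 4 we deduce uniqueness: the common part of two such minimizers already has the full boundary, so it equals both. We then derive multiplicity one from uniqueness for unions of components of $\Gamma$.

### 1.2 Previous results on generic uniqueness

Morgan proved uniqueness for almost every curve in $\mathbb R^3$ in [13], and extended the result in [14, 15]. He showed that minimizers are almost surely tangent to each other along the boundary, and concluded by unique continuation. His results rely on Allard's boundary regularity theorem [1]. Boundary regularity for hypersurfaces was settled by Hardt and Simon [12], and in Riemannian manifolds by Steinbrüchel [18]. In arbitrary codimension, De Lellis, De Philippis, Hirsch and Massaccesi [7] showed that regular boundary points are dense. Such points may be *two-sided*, meaning that the minimizer continues across the boundary.

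The proof in [6] begins by excluding two-sided points. A Banach–Mazur game shows that the typical $C^{\ell,\alpha}$ graph lies in no $m$-dimensional $C^{h,\beta}$ submanifold. Boundaries with a unique minimizer are then constructed by pushing a boundary into one of its minimizers. Finally, a compactness argument, which requires confining the minimizers to a common compact set, turns density into residuality. None of these three steps occurs below.

Our route from tangency to uniqueness is Morgan's, and Lemma 2.5 is a Riemannian form of [15, Lemma 7.2]. Dimler and Lee [9] have already combined that argument with [7], for calibrated currents with connected boundary. Lemma 2.3 is a standard argument, used also in the proof of [7, Theorem 2.1]. The link between generic differentiability of a minimum value and generic well-posedness is classical, see for instance [10].

The simplification comes from two observations. First, two-sided points are no obstacle to uniqueness, because the extra sheets cancel in the first variation. Second, once uniqueness is known, multiplicity one follows from a strict triangle inequality for $\mathbb A$.

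## 2 Notation and preliminaries

For the theory of currents see [11, 17]. We write $\mathbb M(T)$ for the mass of $T$ and $\|T\|$ for its mass measure. Supports are not required to be compact; see Remark 4.3. If $c$ bounds, then $\mathbf{AMC}(c)\neq\emptyset$, by the Federer–Fleming compactness theorem [17, Theorem 27.3] and lower semicontinuity of mass.

Let $\mathcal O\subset\mathbf X_\eta$ be the set where $\|u_i-f_i\|_{C^{\ell,\alpha}}<\eta$ for all $i$. It is open and dense in $\mathbf X_\eta$, so it suffices to prove the results for the typical $u\in\mathcal O$. Moreover, $\mathcal O$ is an open subset of $f+V$, where $f=(f_1,\dots,f_N)$ and $V$ is the Banach space
$$V:=\prod_{i=1}^N\{v_i\in C^{\ell,\alpha}(\Omega_i,\mathbb R^{n+1}):v_i=0\text{ on }\Omega_i\setminus\Omega_i'\}.$$

**Lemma 2.1.** *Let $c(u)=\sum_ik_i[\![\Gamma_i(u)]\!]$ with fixed $k_i\in\mathbb Z$. If $c(u)$ bounds for some $u\in\mathcal O$, then $u\mapsto\mathbb A(c(u))$ is finite and continuous on $\mathcal O$.*

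*Proof.* Let $u,v\in\mathcal O$. The homotopies $(t,x)\mapsto\Phi_i(x,(1-t)u_i(x)+tv_i(x))$ are constant in $t$ for $x\notin\Omega_i'$. By the homotopy formula [11, 4.1.9] they give $S\in\mathscr I_m(\mathcal M)$ with $\partial S=c(v)-c(u)$, and $\mathbb M(S)\le C\|v-u\|_\infty$ when $v$ is near $u$. Adding $\pm S$ to competitors shows that $c(u)$ bounds if and only if $c(v)$ does, and that in this case $|\mathbb A(c(v))-\mathbb A(c(u))|\le\mathbb M(S)$. ∎

We call $P\in\mathscr I_m(\mathcal M)$ a *part* of $T\in\mathscr I_m(\mathcal M)$ if $\mathbb M(T)=\mathbb M(P)+\mathbb M(T-P)$. In that case $T-P$ is a part too, and the following hold.

**(P1)** $\operatorname{supp}(P)\subset\operatorname{supp}(T)$. Indeed, the measures $\|T\|\le\|P\|+\|T-P\|$ have the same finite total mass, so they are equal.

**(P2)** If $T$ is area-minimizing, so is $P$, since a better competitor for $P$ could be added to $T-P$. In particular, a part of a minimizer vanishes if it has no boundary.

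We now state the regularity theory. In the rest of this section $\Gamma$ stands for any of the submanifolds $\Gamma(u)$, or for a union of some of its components. Both $\Gamma$ and $\mathcal M$ are of class $C^{3,a}$ for some $a>0$, as the cited results require.

**Theorem 2.2.** *Let $T\in\mathbf{AMC}([\![\Gamma]\!])$.*

(i) (Almgren [2], De Lellis–Spadaro [8].) *There is a relatively closed set $\mathrm{Sing_i}(T)\subset\operatorname{supp}(T)\setminus\Gamma$ with $\mathscr H^{m-1}(\mathrm{Sing_i}(T))=0$ such that*
$$\mathrm{Reg_i}(T):=\operatorname{supp}(T)\setminus(\Gamma\cup\mathrm{Sing_i}(T))$$
*is an embedded $C^2$ minimal submanifold of $\mathcal M$. It is oriented by $T$, and the multiplicity $\theta_T\ge1$ is locally constant on it.*

(ii) (De Lellis–De Philippis–Hirsch–Massaccesi [7, Theorem 1.6 and Remark 1.2].) *The set $\mathrm{Reg_b}(T)$ of regular boundary points is open and dense in $\Gamma$. Near each such point, $\Gamma$ divides an embedded $C^1$ submanifold $\Sigma\subset\mathcal M$ of dimension $m$ into open halves $\Sigma^\pm$ with oriented boundaries $\pm\Gamma$, and*
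$$T=Q[\![\Sigma^+]\!]+(Q-1)[\![\Sigma^-]\!]\qquad\text{for some integer }Q\ge1.\tag{2.1}$$
*Each half with positive multiplicity is minimal and of class $C^2$ up to $\Gamma$.*

If regular points are defined by asking only that $\Sigma$ be $C^{1,s}$, as in [6], the last assertion follows from standard Schauder theory [16, Chapter 6].

For $m=1$ the theorem is elementary. By [11, 4.2.25] (see also [5]) and (P2), $T$ is a finite sum, without cancellation, of shortest geodesic arcs. An arc arriving at a point and an arc leaving it must continue each other, since otherwise one could cut the corner. Hence the support lies locally in a single geodesic.

On $\mathrm{Reg_b}(T)$ we denote by $\nu_T$ the outer unit conormal of $\Sigma^+$. It is continuous, and the outer conormal of $\Sigma^-$ is $-\nu_T$.

The next lemma lets us compute a boundary by looking near one point of each component of $\Gamma$.

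**Lemma 2.3.** *Let $P$ be an integer rectifiable $m$-current of finite mass with $\mathscr H^{m-1}(\operatorname{supp}(\partial P)\setminus\Gamma)=0$. Then $\partial P=\sum_ic_i[\![\Gamma_i]\!]$ for some constants $c_i$.*

*Proof.* The current $\partial P$ is a locally flat $(m-1)$-cycle. A flat $(m-1)$-chain with $\mathscr H^{m-1}$-null support vanishes [11, 4.1.20]. Applying this to $\partial P$ multiplied by cutoff functions supported away from $\Gamma$ gives $\operatorname{supp}(\partial P)\subset\Gamma$. By the constancy theorem [11, 4.1.31], a flat $(m-1)$-cycle supported in $\Gamma$ has constant multiplicity on each component. ∎

The last result we quote is the unique continuation theorem of Aronszajn, Krzywicki and Szarski [4]. It applies to vector-valued maps because the same scalar operator acts on every component, cf. [3, Remark 3].

**Theorem 2.4.** *Let $(a^{jk})$ be a Lipschitz, symmetric, uniformly positive definite matrix field on a ball $B\subset\mathbb R^m$. Suppose that $w\in C^{1,1}(B,\mathbb R^n)$ satisfies*
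$$|a^{jk}\partial_{jk}w|\le C(|w|+|Dw|)\quad\text{a.e.}\tag{2.2}$$
*If $w$ vanishes on a nonempty open set, then $w\equiv0$.*

**Lemma 2.5.** *Two embedded $m$-dimensional $C^2$ minimal submanifolds of $\mathcal M$ coincide near a point $p$ in each of the following cases.*

(a) *The point $p$ is interior to both and is a limit of common points near which they coincide.*

(b) *The point $p$ is a boundary point of both. Near $p$ they have the same boundary, are $C^2$ up to it, and have the same outer conormal along it.*

*Proof.* The tangent planes at $p$ agree. So, in suitable coordinates of $\mathcal M$, the submanifolds are locally the graphs of $C^2$ maps $F,G$ over the same domain $D\subset\mathbb R^m$. In case (a), $D$ is a small ball $B$. In case (b), $D$ is the portion of $B$ on one side of a $C^2$ hypersurface, along which $F=G$ and $DF=DG$.

Put $X(x)=(x,F(x))$. Let $(a^{jk})$ be the inverse of the metric induced by $X$, and let $\mathsf C$ denote the Christoffel symbols of $\mathcal M$. Minimality means that $a^{jk}\big(\partial_{jk}X+\mathsf C(\partial_jX,\partial_kX)\big)$ is tangent to the graph, that is, of the form $(\xi,DF\,\xi)$. Since $\partial_{jk}X=(0,\partial_{jk}F)$, this reads
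$$a^{jk}(x,F,DF)\,\partial_{jk}F=H(x,F,DF).$$
The functions $a^{jk}$ and $H$ are $C^1$, because $\mathcal M$ is $C^3$. Subtracting the same system for $G$, and using that $D^2G$ is bounded, we find that $w:=F-G$ satisfies (2.2) in $D$ with the Lipschitz coefficients $a^{jk}(x,F,DF)$.

In case (b), extend $w$ by zero to a $C^{1,1}$ map on $B$, and extend the coefficients by taking any $C^2$ extension of $F$, shrinking $B$ if necessary. In both cases $w$ vanishes on a nonempty open subset of $B$, and Theorem 2.4 applies. ∎

## 3 The typical boundary determines the conormal

This section is devoted to the following statement.

**Proposition 3.1.** *The typical $u\in\mathcal O$ has the following property. For all $T,S\in\mathbf{AMC}(b(u))$, every component $\Gamma_i(u)$ has a nonempty relatively open subset, contained in $\mathrm{Reg_b}(T)\cap\mathrm{Reg_b}(S)$, on which $\nu_T=\nu_S$.*

**Definition 3.2.** Given $E:\mathcal O\to\mathbb R$ and $\varphi\in V$, put
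$$\Delta_t(u):=E(u+t\varphi)+E(u-t\varphi)-2E(u).$$
We say that $E$ has a *corner* at $u$ in the direction $\varphi$ if $\limsup_{t\downarrow0}\Delta_t(u)/t<0$.

**Lemma 3.3.** *If $E$ is continuous, the points at which it has a corner in a fixed direction $\varphi$ form a set of first category.*

*Proof.* Every such point belongs to one of the sets
$$C_k:=\{u\in\mathcal O:\ \Delta_t(u)\le-t/k\ \text{ whenever }0<t<1/k\text{ and }u\pm t\varphi\in\mathcal O\},\qquad k\ge1.$$
These are closed in $\mathcal O$, because $\mathcal O$ is open and $E$ is continuous.

If $C_k$ had an interior point $u$, it would contain a segment $\{u+s\varphi:|s|\le\delta\}$. For large $L$, the function $g(s):=E(u+s\varphi)+Ls^2$ satisfies $g(\pm\delta)>g(0)$. It therefore attains its minimum over $[-\delta,\delta]$ at an interior point $s_0$. For all small $t>0$ we would get
$$0\le g(s_0+t)+g(s_0-t)-2g(s_0)\le-t/k+2Lt^2,$$
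which is impossible. ∎

*Proof of Proposition 3.1.* The function $E(u):=\mathbb A(b(u))$ is continuous by Lemma 2.1. For each $i$ and each ball $B\Subset\Omega_i'$ with rational centre and radius, fix a nonzero function $0\le\zeta_B\in C_c^\infty(B)$. (For $m=1$, take $\zeta_B=1$.) Consider the countably many $\varphi\in V$ whose only nonzero entry is $\varphi_i=\zeta_Be$, with $e$ in the standard basis of $\mathbb R^{n+1}$. By Lemma 3.3, at the typical $u$ the function $E$ has no corner in any of these directions. Fix such a $u$, together with $T$, $S$ and $i$.

By Theorem 2.2(ii), the set
$$\mathrm{Reg_b}(T)\cap\mathrm{Reg_b}(S)\cap\Phi_i\big(gr(u_i|_{\Omega_i'})\big)$$
is nonempty and open in $\Gamma_i(u)$. Let $q=\Phi_i(x_0,u_i(x_0))$ be any of its points. We show that $\nu_T(q)=\nu_S(q)$.

Let $W\subset\Phi_i(U_i)$ be an open neighbourhood of $q$ in which both currents have the form (2.1). Take one of the directions $\varphi$ above, with $B\ni x_0$ so small that $gr(u_i|_{\overline B})\subset\Phi_i^{-1}(W)$. Choose $\chi\in C_c^\infty(\Phi_i^{-1}(W))$ equal to $1$ near this compact graph. Let $Y$ be the vector field on $\mathcal M$ given in the chart by $\chi(x,y)\,\zeta_B(x)\,(0,e)$, and equal to zero elsewhere. For small $|t|$, its flow $\psi_t$ carries $\Gamma(u)$ onto $\Gamma(u+t\varphi)$.

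The halves in (2.1) that carry mass are minimal, so only boundary terms appear in the first variation of $T$. Their conormals, counted with multiplicity, add up to $Q\nu_T-(Q-1)\nu_T=\nu_T$. Hence
$$E(u+t\varphi)\le\mathbb M\big((\psi_t)_\sharp T\big)=E(u)+t\int_{\Gamma(u)\cap W}\langle Y,\nu_T\rangle\,d\mathscr H^{m-1}+o(t).$$
Adding the same inequality for $S$, with $-t$ in place of $t$, gives
$$\Delta_t(u)\le t\int_{\Gamma(u)\cap W}\langle Y,\nu_T-\nu_S\rangle\,d\mathscr H^{m-1}+o(t).$$
Since $E$ has no corner, the integral is nonnegative. Exchanging $T$ and $S$ shows that it is zero.

On $\Gamma(u)\cap W$ we have $Y=\zeta_B\,D\Phi_i[(0,e)]$. Letting $B$ shrink to $x_0$ and using continuity, we see that $\nu_T(q)-\nu_S(q)$ is orthogonal to $D\Phi_i[(0,e)]$ for every $e$. It is also orthogonal to $T_q\Gamma(u)$, as both conormals are. These directions together span $T_q\mathcal M$, so $\nu_T(q)=\nu_S(q)$. ∎

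## 4 Proof of the main results

### 4.1 Proof of Theorem 1.3

Minimizers exist, because $b(u)$ bounds by Lemma 2.1. Let $u$ be as in Proposition 3.1 and let $T,S\in\mathbf{AMC}(b(u))$.

Let $\Lambda$ be the set of points of $\mathrm{Reg_i}(T)\cap\mathrm{Reg_i}(S)$ near which these two oriented submanifolds coincide. Let $P$ be the current carried by $\Lambda$, with the common orientation and with multiplicity $\min\{\theta_T,\theta_S\}$. We claim that
$$\partial P=b(u).\tag{4.1}$$
Granting this, $P$ is a part of both $T$ and $S$, and the remaining parts $T-P$ and $S-P$ have no boundary. By (P2), $T=P=S$.

To prove (4.1), consider the closed set $K:=\Gamma(u)\cup\mathrm{Sing_i}(T)\cup\mathrm{Sing_i}(S)$. A point $p\in\overline\Lambda\setminus K$ is an interior regular point of both currents. By Lemma 2.5(a), near $p$ their supports are one and the same connected submanifold. The two orientations agree at some of its points, hence at all of them, and so $p\in\Lambda$. It follows that, near any point outside $K$, the current $P$ is either zero or a constant multiple of $T$. Thus $\operatorname{supp}(\partial P)\subset K$, and Lemma 2.3 gives $\partial P=\sum_ic_i[\![\Gamma_i(u)]\!]$.

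To find $c_i$, take a point $q$ in the open subset of $\Gamma_i(u)$ given by Proposition 3.1. Near $q$, write $T$ and $S$ as in (2.1), with data $Q_T,\Sigma_T^\pm$ and $Q_S,\Sigma_S^\pm$. By symmetry we may assume $Q_T\le Q_S$. Lemma 2.5(b) gives $\Sigma_T^+=\Sigma_S^+$ near $q$, and also $\Sigma_T^-=\Sigma_S^-$ if $Q_T\ge2$. The orientations agree, because they are determined by that of $\Gamma(u)$. Therefore $P=T$ near $q$, and $c_i=1$. ∎

### 4.2 Proof of Theorem 1.1

For $I\subset\{1,\dots,N\}$ put $b_I(u):=\sum_{i\in I}[\![\Gamma_i(u)]\!]$. By Lemma 2.1, whether $b_I(u)$ bounds does not depend on $u$.

The model of higher multiplicity is a pair of concentric, equally oriented circles in a plane [7, Example 1.3]. There the area of the large disc is the area of the annulus plus that of the small disc. Such equalities are exceptional.

**Lemma 4.1.** *Let $I,J\subset\{1,\dots,N\}$ be disjoint, with $J\ne\emptyset$, and suppose that $b_I$ and $b_J$ bound. Then*
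$$Z_{I,J}:=\big\{u\in\mathcal O:\ \mathbb A(b_I(u))=\mathbb A(b_I(u)-b_J(u))+\mathbb A(b_J(u))\big\}$$
*is closed in $\mathcal O$ and has empty interior.*

*Proof.* It is closed by Lemma 2.1. Suppose its interior is nonempty. By Theorem 1.3 applied to $\bigcup_{i\in I}\Gamma_i$, and by Baire's theorem, $b_I(u)$ has a unique minimizer for a dense set of $(u_i)_{i\in I}$. So there is an interior point $u$ of $Z_{I,J}$ with $\mathbf{AMC}(b_I(u))=\{R\}$. If $I=\emptyset$, this holds trivially with $R=0$.

Fix $j\in J$ and a function $\zeta\in C_c^\infty(\Omega_j')$ equal to $1$ on a ball $B$. For $y\in\mathbb R^{n+1}$, let $v$ be obtained from $u$ by replacing $u_j$ with $u_j+\zeta y$. Then $b_I(v)=b_I(u)$, and there is $\delta>0$ such that $v\in Z_{I,J}$ whenever $|y|<\delta$.

For such $y$, pick $P\in\mathbf{AMC}(b_J(v))$ and $P'\in\mathbf{AMC}(b_I(v)-b_J(v))$. Their sum has boundary $b_I(u)$, so
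$$\mathbb M(R)\le\mathbb M(P+P')\le\mathbb M(P)+\mathbb M(P')=\mathbb M(R).$$
By uniqueness $P+P'=R$, and $P$ is a part of $R$. By (P1),
$$\Gamma_j(v)\subset\operatorname{supp}(P)\subset\operatorname{supp}(R).$$
As $y$ varies, we find that $\operatorname{supp}(R)$ contains $\{\Phi_j(x,u_j(x)+y):x\in B,\ |y|<\delta\}$, a nonempty open subset of $\mathcal M$. This is impossible, because $\dim\mathcal M>m$, while $\mathscr H^m(\operatorname{supp}(R))\le\mathbb M(R)<\infty$ by Theorem 2.2(i). ∎

*Proof of Theorem 1.1.* The typical $u\in\mathcal O$ lies in none of the finitely many sets $Z_{I,J}$ of Lemma 4.1. Fix such a $u$ and let $T\in\mathbf{AMC}(b(u))$. For $k=1,2$, let $T_k$ be the multiplicity-one current carried by $\{p\in\mathrm{Reg_i}(T):\theta_T(p)\ge k\}$ and oriented as $T$. We must show that $T_2=0$.

Since $\theta_T$ is locally constant, $\operatorname{supp}(\partial T_k)\subset\Gamma(u)\cup\mathrm{Sing_i}(T)$. Choose a regular boundary point on each $\Gamma_i(u)$, and let $Q_i$ be the integer in (2.1) at that point. Near it,
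$$T_k=0\ \text{ if }Q_i<k,\qquad T_k=[\![\Sigma^+]\!]\ \text{ if }Q_i=k,\qquad T_k=[\![\Sigma]\!]\ \text{ if }Q_i>k.$$
Lemma 2.3 therefore gives $\partial T_1=b_I(u)$ and $\partial T_2=b_J(u)$, for the disjoint sets
$$I:=\{i:Q_i=1\},\qquad J:=\{i:Q_i=2\}.$$

Now $T_1$ is a part of $T$, while $T_2$ and $T_1-T_2$ are parts of $T_1$. By (P2) all three are area-minimizing, so
$$\mathbb A(b_I(u))=\mathbb M(T_1)=\mathbb M(T_1-T_2)+\mathbb M(T_2)=\mathbb A(b_I(u)-b_J(u))+\mathbb A(b_J(u)).$$
By the choice of $u$, this forces $J=\emptyset$. Then $\partial T_2=0$, and $T_2=0$ by (P2). ∎

### 4.3 Proof of Corollary 1.2

When $n=1$, all boundary points of a minimizer are regular, by [12] and [18, Theorem 9.1]. For the typical boundary, Theorem 1.1 forces $Q=1$ in (2.1) at each of them. The density there is $Q-\frac12=\frac12$. ∎

**Remark 4.2** (Smooth boundaries). The gap $\ell+\alpha<h+\beta$ was never used: we needed only that $\mathcal M$ and the perturbed boundaries are $C^{3,a}$. Of the factors of $V$ we used only that they are Fréchet spaces which contain $C_c^\infty(\Omega_i',\mathbb R^{n+1})$ and embed continuously in $C^1$. Hence, for smooth $\mathcal M$, $\Gamma$ and charts, the same proof gives all three results for smooth perturbations with the $C^\infty$ topology. Uniqueness in this class is discussed in [6, Remark 4.3]; multiplicity one is not asserted there.

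**Remark 4.3** (Compact supports). Suppose that $\mathcal M$ is a Lipschitz retract of $\{z:\operatorname{dist}(z,\mathcal M)<\delta\}$ for some $\delta>0$. Then minimizers have compact support, so the results are unchanged if compact support is included in the definition of an integral current. For $m=1$ this follows from the description of minimizers in Section 2.

For $m\ge2$, let $T$ be a minimizer and put $\mu(r):=\|T\|(\{|z|>r\})$. For almost every large $r$, the slice of $T$ by $\{|z|=r\}$ is a cycle of mass at most $-\mu'(r)$. When this mass is below a fixed threshold, fill the slice using [11, 4.2.9–4.2.10] and retract the filling onto $\mathcal M$. Minimality gives $\mu(r)\le C(-\mu'(r))^{m/(m-1)}$. Above the threshold the same inequality holds because $\mu\le\mathbb M(T)$. Thus $(\mu^{1/m})'\le-c<0$ for almost every large $r$ with $\mu(r)>0$, and the nonincreasing function $\mu$ vanishes for large $r$.
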